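\documentclass[final,3p,11pt,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\EC}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pol}{\mathbb{P}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\uout}{u_{\mathrm{out}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newdefinition{define}{Definition}
\newproof{pf}{Proof}

\begin{document}

\begin{frontmatter}

\title{Summation-By-Parts Operators on Uniform Grids:\\ Sharp Limits on Closure Width and Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weights of a diagonal-norm summation-by-parts (SBP) operator form a quadrature rule, and they must be positive. We determine the asymptotic cost of this requirement on a uniform grid. The smallest number of boundary rows that closes the centered stencil of order $2s$ with boundary order $s$ is asymptotic to $c_*s^2$, where $16/57\le c_*\le 3/\pi^2$. With any larger constant, the weights and the norm of the operator can be bounded independently of the order. Positivity also limits resolution. Among all diagonal-norm SBP operators, of any order and bandwidth, the smallest error attainable for waves with $N$ or more points per wavelength is $\exp(-(1+o(1))N/(4c_*))$, on grids that are long but not exponentially long in $N$. The same constant gives the highest degree of a positive quadrature rule on equidistant nodes. It is defined by an extremal problem for entire functions, and its bounds come from Bessel functions and the hexagonal lattice.
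\end{abstract}

\end{frontmatter}

\section{Introduction}

High-order finite differences are used for wave propagation because they need few points per wavelength \cite{ko}. On a periodic grid the benefit is unlimited: a wave with more than two points per wavelength is differentiated as accurately as one wishes by a centered stencil of sufficiently high order. On a bounded interval the stencil must be closed, and summation-by-parts (SBP) closures \cite{ks,strand} are the standard way to do so stably. Diagonal norms are usually preferred, since their energy estimate survives a change of coordinates \cite{svard}.

Hicken and Zingg \cite{hz} showed that an SBP norm is a trapezoid rule with end corrections, as accurate as the interior stencil; see also \cite{lln}. The weights of a diagonal norm must in addition be positive, and this is what makes high orders hard to reach. The classical operators of interior order $2s$ have at most $2s$ boundary rows and stop at order eight. Albin and Klarmann \cite{ak} asked which combinations of interior order, boundary order and closure width are possible. They gave an algorithm that decides each case, and reached order thirty, but no general law. Other authors have tuned the operators for dispersion \cite{lkn}, replaced polynomials by other functions \cite{gno}, or given up uniform spacing near the boundary \cite{mac,mnw}. How much can be achieved on a uniform grid, by any of these means?

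In this paper we answer this question to leading order. The answer depends on a single constant $c_*$, with $0.280<c_*<0.304$. First, a closure of interior order $2s$ and boundary order $\tau\le s$ needs $(1+o(1))\max(s,c_*\tau^2)$ rows, and this many suffice. For $\tau=s$, any fixed relative margin above the threshold gives operators whose norm is at most $C/h$, with $C$ independent of the order. Second, there is an error floor that no increase in order or bandwidth removes. With $N$ points per wavelength, the best possible error is $\exp(-(1+o(1))N/(4c_*))$. Each further decimal digit therefore costs between $2.58$ and $2.8$ additional points per wavelength.

The closest earlier results come from quadrature and approximation theory. Wilson \cite{wilson} showed that a positive rule of degree $d$ needs a number of equidistant nodes of order $d^2$; see also \cite{huy}, and \cite{fr} for constructions of positive end corrections. The same scaling appears in the inequality of Coppersmith and Rivlin \cite{cr}, which underlies the trade-off between accuracy and conditioning for equispaced samples \cite{ptk}. An error that is exponentially small in the oversampling ratio is familiar from Fourier extension \cite{ahm}. Our lower bounds assume nothing about conditioning, and they match our constructions in the leading constant. We are not aware of an earlier proof that this constant exists, even for Wilson's problem.

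Section~\ref{sec:def} fixes the notation and defines the constant. Section~\ref{sec:theory} first decides when positive end corrections exist, and then derives the results on closure width and resolution. Two explicit examples in Section~\ref{sec:ex} bound the constant from both sides. Section~\ref{sec:disc} discusses the consequences and the remaining questions.

\section{Notation and definitions}\label{sec:def}

We scale the mesh spacing to $h=1$, so the nodes are $v=0,1,\ldots,n$. A function and its vector of nodal values are denoted by the same letter, and $\Pol_d$ is the space of real polynomials of degree at most $d$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the parameters that tend to a limit.

\begin{define}[Diagonal-Norm SBP Operator]
A matrix $D=H^{-1}Q$ is a diagonal-norm SBP operator if $H=\diag(\lambda_0,\ldots,\lambda_n)$ with all $\lambda_v>0$, and $Q+Q^T=B\equiv\diag(-1,0,\ldots,0,1)$. It has degree $\tau$ if $Du=u'$ for all $u\in\Pol_\tau$.
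\end{define}

Let $\alpha_1,\ldots,\alpha_s$ be the coefficients of the centered stencil of order $2s$. Put $\alpha_{-j}=-\alpha_j$, and $\alpha_j=0$ for $j=0$ or $|j|>s$. We use the standard expansion
\begin{equation}\label{eq:symbol}
 \sigma_s(a)\equiv\sum_j\alpha_je^{ja}=a+(-1)^{s+1}\frac{(s!)^2}{(2s+1)!}\,a^{2s+1}+O(a^{2s+3}),
\end{equation}
and the bound $|\sigma_s(i\xi)|\le\pi$ for real $\xi$. The matrix $T=(\alpha_{j-v})_{v,j\ge0}$ is thus skew-symmetric, with $\|T\|\le\pi$.

\begin{define}[Closure]
Let $1\le\tau\le s\le r$. A closure of type $(s,\tau,r)$ consists of positive numbers $\lambda_0,\ldots,\lambda_{r-1}$ and a skew-symmetric $r\times r$ matrix $S$, extended by zeros, such that
\[
 H=\diag(\lambda_0,\ldots,\lambda_{r-1},1,1,\ldots),\qquad Q=T+S-\tfrac12e_0e_0^T
\]
satisfy $Qu=Hu'$ for all $u\in\Pol_\tau$. The smallest possible $r$ is denoted by $r(s,\tau)$.
\end{define}

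A closure and its mirror image give an SBP operator on every grid with at least $2r$ nodes. This is the classical form studied in \cite{ks,strand,ak}. A closure of type $(s,\tau,r)$ is also one of type $(s,\tau,r+1)$.

End corrections will be described by the functional
\[
 \EC(p)=-\frac{p(0)}2-i\int_0^\infty\frac{p(iy)-p(-iy)}{e^{2\pi y}-1}\,dy .
\]
For entire $p$ of exponential type less than $2\pi$, the Abel--Plana formula \cite{olver} states that
\begin{equation}\label{eq:plana}
 \int_0^np\,dx=\sum_{v=0}^np(v)+\EC(p)+\EC\big(p(n-\cdot)\big).
\end{equation}

The following lemma turns a quadrature rule into a difference operator. Its matrix form is well known \cite{dbz,hyk}.

\begin{lem}\label{lem:skew}
Let $V$ be a closed subspace of a real Hilbert space $X$, and let $\Gamma:V\to X$ be bounded and linear. Then $\Gamma$ extends to a skew-adjoint operator $S$ on $X$ if and only if $(\Gamma u,w)+(u,\Gamma w)=0$ for all $u,w\in V$. One can take $\|S\|\le3\|\Gamma\|$.
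\end{lem}

\begin{pf}
Necessity is clear. Let $\Pi$ be the orthogonal projector onto $V$ and $A=\Gamma\Pi$. The condition says that $\Pi A$ is skew-adjoint, and then $S=A-A^*-\Pi A$ is the required extension.\qed
\end{pf}

Next we restate the compatibility conditions of Kreiss and Scherer \cite{ks,hz} in terms of $\EC$.

\begin{prop}\label{prop:compat}
Let $r>\tau$. Positive numbers $\lambda_0,\ldots,\lambda_{r-1}$ are the weights of a closure of type $(s,\tau,r)$ if and only if
\begin{equation}\label{eq:compat}
 \sum_{v=0}^{r-1}\lambda_vp(v)=\sum_{v=0}^{r-1}p(v)+\EC(p)-\frac{(s!)^4}{(2s)!\,(2s+1)!}\,p^{(2s-1)}
 \qquad\text{for all }p\in\Pol_{2\tau-1}.
\end{equation}
\end{prop}

\begin{pf}
Accuracy means that $Su=\Gamma u$ for $u\in\Pol_\tau$, where $\Gamma u$ consists of the first $r$ entries of
\begin{equation}\label{eq:Gamma}
 Hu'+\tfrac12u(0)e_0-Tu .
\end{equation}
By Lemma~\ref{lem:skew}, such an $S$ exists if and only if, for all $u,w\in\Pol_\tau$,
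\[
 \sum_{v=0}^{r-1}\lambda_v(uw)'(v)+u(0)w(0)=J_r\equiv\sum_{v<r\le j}\alpha_{j-v}\big[w(v)u(j)+u(v)w(j)\big].
\]
In $J_r$ we let $v$ and $j$ range over all integers, which changes nothing when $r\ge s$. The stencil is exact on $\Pol_\tau$, so $J_{v+1}-J_v=(uw)'(v)$, and it remains to compute $J_0$.

For $u=e^{ax}$ and $w=e^{bx}$ we have $J_1=e^{a+b}J_0$ and $J_1-J_0=\sigma_s(a)+\sigma_s(b)$. Also $u(0)w(0)+\EC((uw)')=(a+b)/(e^{a+b}-1)$. Hence
\[
 J_0-u(0)w(0)-\EC((uw)')=\frac{\sigma_s(a)-a+\sigma_s(b)-b}{e^{a+b}-1}.
\]
By \eqref{eq:symbol}, the only monomial on the right that has degree at most $s$ in both variables is $a^sb^s$, with coefficient $-(s!)^2/(2s+1)!$. For $u,w\in\Pol_s$ this contributes the same multiple of $u^{(s)}w^{(s)}=(s!)^2(uw)^{(2s)}/(2s)!$. The functions $p=(uw)'$ span $\Pol_{2\tau-1}$, and \eqref{eq:compat} follows.\qed
\end{pf}

We now define the constant. Let $\Sc_\kappa$ be the space of entire functions $p$, real on the real axis, such that $t\mapsto p(t^2)$ is a Schwartz function whose Fourier transform is supported in $(-\kappa,\kappa)$. By the Paley--Wiener theorem, such functions satisfy
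\begin{equation}\label{eq:growth}
 |p(z)|\le C\exp\big(\kappa|\Im\sqrt z|\big).
\end{equation}
By the same theorem, $y\mapsto p(|y|^2)$ is a Schwartz function on $\mathbb R^2$ with spectrum in the open disc of radius $\kappa$. Letting $n\to\infty$ in \eqref{eq:plana} gives
\begin{equation}\label{eq:planainf}
 \int_0^\infty p\,dx=\sum_{v\ge0}p(v)+\EC(p),\qquad p\in\Sc_\kappa .
\end{equation}

\begin{define}[Critical Type]
A number $\kappa>0$ is admissible if there are weights $\lambda_v\ge0$, of at most polynomial growth, such that
\begin{equation}\label{eq:adm}
 \sum_{v\ge0}\lambda_vp(v)=\int_0^\infty p\,dx\qquad\text{for all }p\in\Sc_\kappa .
\end{equation}
We let $\kappa_*$ be the supremum of the admissible numbers, and put $c_*=16/\kappa_*^2$.
\end{define}

Section~\ref{sec:ex}, which does not depend on Section~\ref{sec:theory}, shows that $16\pi^2/3\le\kappa_*^2\le57$.

We often need a cutoff. Given a small $\eta>0$, fix $\varphi\in\Sc_\eta$ with $\varphi(0)=1$, and put $\varphi_\delta(x)=\varphi(\delta x)$ for $0<\delta\le1$. If a real entire function $p$ satisfies \eqref{eq:growth}, then $p\varphi_\delta^2\in\Sc_{\kappa+2\eta}$, and $p\varphi_\delta^2\to p$ as $\delta\to0$.

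\section{Theory}\label{sec:theory}

\subsection{Positive End Corrections}

Our first task is to show that, below the critical type, positivity holds with a margin.

\begin{lem}\label{lem:strict}
Let $\kappa<\kappa_*$, and let $p\not\equiv0$ be a real entire function that satisfies \eqref{eq:growth}. Suppose $p(v)\ge0$ for $v=0,1,\ldots$ and $\sum_vp(v)<\infty$. Then $\sum_vp(v)+\EC(p)>0$.
\end{lem}

\begin{pf}
Take an admissible $\kappa_1>\kappa$, with weights $\lambda_v$. Apply \eqref{eq:planainf} and \eqref{eq:adm} to $p\varphi_\delta^2$ and let $\delta\to0$. Fatou's lemma gives
\[
 \sum_vp(v)+\EC(p)\ge\sum_v\lambda_vp(v)\ge0 .
\]
If the left side is zero, then $p$ vanishes on $Z=\{v:\lambda_v>0\}$. We show that this gives $p$ too many zeros.

Choose $2\pi/\kappa_1<\ell<\ell'<2\pi/\kappa$. The lowest Dirichlet eigenvalue of an interval of length $\kappa_1$ is $(\pi/\kappa_1)^2<\ell^2/4$. Hence there is a real even Schwartz function $\psi$, with spectrum in $(-\kappa_1/2,\kappa_1/2)$, such that $g(t)=(t^2-\ell^2/4)\psi(t)^2$ has negative integral. Define $q_c\in\Sc_{\kappa_1}$ by $q_c(t^2)=g(t-c)+g(t+c)$. For large $c$,
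\[
 \int_0^\infty q_c\,dx=2c\int_{\mathbb R} g\,dt+O(1)<0,
\]
while $q_c(x)\ge0$ if $|\sqrt x-c|\ge\ell/2$. By \eqref{eq:adm}, some $v\in Z$ satisfies $|\sqrt v-c|<\ell/2$.

Taking $c=j\ell'$ for large integers $j$, we obtain points $v_j\in Z$ with $v_{j+1}-v_j\to\infty$. Since $p(v_j)=0$ and $p(v_j\pm1)\ge0$, each interval $[v_j-1,v_j+1]$ contains at least two zeros of $p$, counted with multiplicity. So $p(t^2)$ has at least $(4/\ell'+o(1))R$ zeros in $|t|\le R$. Jensen's formula and \eqref{eq:growth} then force $4/\ell'\le2\kappa/\pi$, contrary to the choice of $\ell'$.\qed
\end{pf}

The next proposition transfers this margin to finite grids. It is stated so as to cover both polynomials and band-limited functions. Let $n_k\to\infty$, and let $V_k$ be a vector space of real entire functions with a seminorm $|\cdot|_k$. For $p\in V_k$ put
\[
 M(p)=\max\Big(\max_{[0,n_k]}|p|,\ |p|_k\Big),\qquad d(z)=\dist(z,[0,n_k]).
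\]
We assume that, uniformly for $p\in V_k$ as $k\to\infty$,
\begin{align}
 |p(z)|&\le M(p)\exp\big(C_0\sqrt{d(z)}+o(1)\,d(z)\big),\label{eq:G1}\\
 \max\big(|p(z)|,|p(n_k-z)|\big)&\le M(p)\exp\big(\kappa|\Im\sqrt z|+o(1)\big).\label{eq:G2}
\end{align}
The $o(1)$ is uniform in $z$ in \eqref{eq:G1}, and locally uniform in \eqref{eq:G2}. Cauchy's estimate and \eqref{eq:G1} give $|\EC(p)|\lesssim M(p)$, and likewise at the right end.

\begin{prop}\label{prop:weights}
Assume \eqref{eq:G1} and \eqref{eq:G2} with $\kappa<\kappa_*$. Fix $\mu\in\{0,1\}$, and let $L_k$ be linear functionals on $V_k$ with
\[
 L_k(p)=\sum_{v=0}^{n_k}p(v)+\EC(p)+\mu\,\EC\big(p(n_k-\cdot)\big)+o(1)M(p).
\]
Then there is a constant $C$ such that the following hold for all large $k$.
\begin{enumerate}
\item[(a)] $M(p)\le C\big(\max_{0\le v\le n_k}|p(v)|+|p|_k\big)$ for all $p\in V_k$.
\item[(b)] There are weights $\lambda_v\in[1/C,C]$ with $\big|\sum_{v=0}^{n_k}\lambda_vp(v)-L_k(p)\big|\le|p|_k$ for all $p\in V_k$.
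\end{enumerate}
\end{prop}

For polynomials, part (a) is a form of the Coppersmith--Rivlin inequality \cite{cr}.

\begin{pf}
If (a) fails, then along a subsequence there are $p_k$ with $M(p_k)=1$ whose nodal values and seminorms tend to zero. Thus $|p_k|=1$ at some point of $[0,n_k]$. Translate the node nearest to this point to the origin. By \eqref{eq:G1}, a further subsequence converges to a nonzero entire function bounded by $\exp(C_0\sqrt{|z|})$. It vanishes on a half-line of integers, which Jensen's formula excludes.

For (b), write $p^\pm=\max(\pm p,0)$. It suffices to find $C$ such that, for all large $k$ and all $p\in V_k$,
\begin{equation}\label{eq:dual}
 L_k(p)+|p|_k\ge C^{-1}\sum_vp^+(v)-C\sum_vp^-(v).
\end{equation}
Indeed, the right side is the minimum of $\sum_v\lambda_vp(v)$ over the cube $[1/C,C]^{n_k+1}$. The minimax theorem \cite{fan} then gives a single $\lambda$ in the cube with $\sum_v\lambda_vp(v)\le L_k(p)+|p|_k$ for all $p$, and we apply this to $\pm p$.

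Suppose that \eqref{eq:dual} fails along a subsequence, for functions $p_k$ and constants $C_k\to\infty$. Normalize so that $\sum_v|p_k(v)|+|p_k|_k=1$. By (a), $M(p_k)$ is bounded, and hence so is $L_k(p_k)$. It follows that
\[
 \sum_vp_k^-(v)\to0,\qquad \limsup\,\big(L_k(p_k)+|p_k|_k\big)\le0 .
\]
Passing to a subsequence, $p_k\to p$ and $p_k(n_k-\cdot)\to\tilde p$ locally uniformly. Both limits satisfy \eqref{eq:growth} and are nonnegative at $0,1,2,\ldots$. Their sums $\Sigma$ and $\tilde\Sigma$ over these nodes satisfy $\Sigma+\tilde\Sigma\le1$. Dominated convergence, justified by \eqref{eq:G1}, gives
\[
 L_k(p_k)+|p_k|_k\to1+\EC(p)+\mu\,\EC(\tilde p)
 =\big(1-\Sigma-\mu\tilde\Sigma\big)+\big(\Sigma+\EC(p)\big)+\mu\big(\tilde\Sigma+\EC(\tilde p)\big).
\]
By Lemma~\ref{lem:strict}, the three terms are nonnegative. If the last two vanish, then $p=\mu\tilde p=0$ and the first equals one. So the limit is positive, a contradiction.\qed
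\end{pf}

For $p\in\Pol_d$, the Bernstein--Walsh inequality reads
\begin{equation}\label{eq:BW}
 |p(z)|\le\max_{[0,n]}|p|\cdot\exp\Big(2d\,\big|\Im\arcsin\sqrt{z/n}\big|\Big).
\end{equation}
The exponent is at most $2d\sqrt{\dist(z,[0,n])/n}$. Therefore $V_k=\Pol_{d_k}$, with the zero seminorm, satisfies \eqref{eq:G1} and \eqref{eq:G2} whenever $2d_k\le\kappa\sqrt{n_k}$. The following converse shows that the threshold $\kappa_*$ is exact.

\begin{lem}\label{lem:nec}
Let $n\to\infty$ along a sequence, and let $2d\ge\kappa\sqrt n$. Suppose that for each $n$ there are nonnegative weights on $0,\ldots,n$ that represent, on $\Pol_d$, either $\int_0^np\,dx$ or $\sum_{v=0}^np(v)+\EC(p)$. Then $\kappa$ is admissible.
\end{lem}

\begin{pf}
Let $g(t)=p(t^2)$ have spectrum in $(-\kappa,\kappa)$ and satisfy $|g(t)|\lesssim(1+t^2)^{-m}$ with $m\ge2$. Define
\[
 p_n(n\sin^2\alpha)=\sum_{j\in\mathbb Z}g\big(\sqrt n\,(\alpha+\pi j)\big).
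\]
By Poisson summation, the right side is a combination of the functions $\cos2l\alpha$ with $2l<\kappa\sqrt n$. Hence $p_n$ is a polynomial of degree less than $\kappa\sqrt n/2\le d$. For $x=n\sin^2\alpha$ and $0\le\alpha\le\pi/2$ we have $\sqrt x\le\sqrt n\,\alpha\le\frac\pi2\sqrt x$. It follows that $|p_n(x)|\lesssim(1+x)^{-m}$ on $[0,n]$, and that $p_n\to p$ pointwise. By \eqref{eq:BW} and Vitali's theorem, $\EC(p_n)\to\EC(p)$. In view of \eqref{eq:planainf}, both functionals of $p_n$ converge to $\int_0^\infty p\,dx$ when $p\in\Sc_\kappa$.

First let $g$ be the convolution of $(1+t^2)^{-2}$ with a nonzero, nonnegative, even Schwartz function of small spectrum. Then $p_n$ is comparable to $(1+x)^{-2}$ on $[0,n]$, and both functionals of $p_n$ are bounded. So $\sum_v\lambda_v(1+v)^{-2}\lesssim1$, and along a subsequence every weight converges. For $p\in\Sc_\kappa$ we may take $m=3$. The tails of $\sum_v\lambda_vp_n(v)$ are then uniformly small, and the limiting weights satisfy \eqref{eq:adm}.\qed
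\end{pf}

\subsection{The Width of an SBP Closure}

We can now say which closures exist.

\begin{thm}\label{thm:width}
As $\tau\to\infty$, uniformly in $s\ge\tau$,
\[
 r(s,\tau)=(1+o(1))\max\big(s,\,c_*\tau^2\big).
\]
In particular, $r(s,s)/s^2\to c_*$. Moreover, for each $c>c_*$ there are constants $C$ and $\tau_0$ with the following property. If $\tau_0\le\tau\le s$ and $r\ge\max(s,c\tau^2)$, then there is a closure of type $(s,\tau,r)$ with $1/C\le\lambda_v\le C$. If also $r\ge2s$, it can be chosen so that the resulting operators satisfy $\|D\|_2\le C$, that is, $\|D\|_2\le C/h$ before scaling.
\end{thm}

\begin{pf}
Suppose closures with $r\le c\tau^2$ exist along a sequence $\tau\to\infty$. We may enlarge $r$ to $n+1$, where $n=\lceil c\tau^2\rceil$. The last term of \eqref{eq:compat} vanishes on $\Pol_{2\tau-2}$, so Lemma~\ref{lem:nec} shows that every $\kappa<4/\sqrt c$ is admissible. Thus $c\ge c_*$. Since $r\ge s$ by definition, this proves the lower bound.

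Now let $c>c_*$ and fix $\kappa$ with $4/\sqrt c<\kappa<\kappa_*$. To obtain uniform constants, it is enough to treat an arbitrary sequence of triples with $\tau\to\infty$ and $r\ge\max(s,c\tau^2)$. Put $n=r-1$, so that $4\tau\le\kappa\sqrt n$ eventually. The last term of \eqref{eq:compat} is present only if $\tau=s$. In that case, Chebyshev's bound on the leading coefficient gives
\[
 |p^{(2s-1)}|\le(8s/n)^{2s-1}M(p)=o(1)M(p).
\]
Proposition~\ref{prop:weights}(b), with $V_k=\Pol_{2\tau-1}$ and $\mu=0$, provides weights in $[1/C,C]$ that satisfy \eqref{eq:compat}. Proposition~\ref{prop:compat} then provides the closure.

It remains to bound $S$ when $r\ge2s$. Let $u\in\Pol_\tau$. By \eqref{eq:plana} and Proposition~\ref{prop:weights}(a), applied to $u^2\in\Pol_{2\tau}$,
\[
 \int_0^nu^2\,dx\lesssim\sum_{v=0}^nu(v)^2 .
\]
The $L^2$ Markov inequality \cite{hst} states that $\|u'\|_{L^2(0,n)}\lesssim(\tau^2/n)\|u\|_{L^2(0,n)}$, and here $\tau^2/n\lesssim1$. Using it twice,
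\[
 \sum_{v=0}^nu'(v)^2\lesssim\int_0^n\big(u'^2+u''^2\big)\,dx\lesssim\sum_{v=0}^nu(v)^2 .
\]
In the rows $v\ge s$, the vector \eqref{eq:Gamma} equals $(\lambda_v-1)u'(v)$. In the rows $v<s$, the term $Tu$ involves only nodes below $2s\le r$, and $\|T\|\le\pi$. Hence $\|\Gamma\|\lesssim1$, and Lemma~\ref{lem:skew} gives $\|S\|\lesssim1$. The bound on $D$ follows, because the weights are bounded below.\qed
\end{pf}

The same argument applies when no interior stencil is prescribed, and it identifies the constant in Wilson's problem.

\begin{coro}\label{cor:wilson}
On $n+1$ equidistant nodes that include the endpoints, the highest degree of a quadrature rule with positive weights is $(\kappa_*/2+o(1))\sqrt n$. The highest degree of a diagonal-norm SBP operator is $(\kappa_*/4+o(1))\sqrt n$.
\end{coro}

\begin{pf}
For the first statement, use Lemma~\ref{lem:nec}, and Proposition~\ref{prop:weights}(b) with $\mu=1$ together with \eqref{eq:plana}. For $\tau\le n$, Lemma~\ref{lem:skew} with $\Gamma u=Hu'-\frac12Bu$ shows that positive weights belong to an operator of degree $\tau$ if and only if they integrate $\Pol_{2\tau-1}$ exactly, as is known from \cite{dbz}.\qed
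\end{pf}

\subsection{SBP Operators and Points per Wavelength}

Polynomial degree is only one measure of accuracy, and an operator designed for waves need not have high degree. We therefore drop all requirements on degree and bandwidth. Let $u_\xi(x)=e^{i\xi x}$ and define
\[
 E(D,\theta)=\max_{|\xi|\le\theta}\ \max_{0\le v\le n}\big|(Du_\xi)_v-i\xi u_\xi(v)\big| .
\]
This is the largest error for waves with at least $N=2\pi/\theta$ points per wavelength. Let $E_n(\theta)$ be its infimum over all diagonal-norm SBP operators on $0,\ldots,n$.

One might hope that the computed solution is more accurate than the derivative. Consider $u_t+u_x=0$ with inflow data $e^{-i\xi t}$, imposed by the usual penalty \cite{cga}. The time-harmonic discrete solution is $y_\xi e^{-i\xi t}$, where
\begin{equation}\label{eq:sat}
 Qy_\xi=i\xi Hy_\xi-\big(y_\xi(0)-1\big)e_0 .
\end{equation}
Let $E^{\rm sol}(D,\theta)$ be the supremum of $|y_\xi(v)-u_\xi(v)|$ over $|\xi|\le\theta$ and all nodes. We take it to be infinite if \eqref{eq:sat} is singular for some such $\xi$.

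\begin{thm}\label{thm:res}
Let $\theta\to0$ and $n\to\infty$ in such a way that $n\theta^2\to\infty$ and $\theta\log n\to0$. Then
\[
 E_n(\theta)=\exp\Big(-(1+o(1))\frac{\pi\kappa_*^2}{32\,\theta}\Big)=\exp\Big(-(1+o(1))\frac{N}{4c_*}\Big).
\]
The same expression is a lower bound for $E^{\rm sol}(D,\theta)$, uniformly over all diagonal-norm SBP operators.
\end{thm}

\begin{pf}
For $\kappa>0$ put $\varepsilon=\exp(-\pi\kappa^2/(32\theta))$. Powers of $n$ and $1/\theta$ are of size $\varepsilon^{o(1)}$. Steps 1 and 2 construct operators with error at most $\varepsilon^{1-o(1)}$ when $\kappa<\kappa_*$. Steps 3 to 5 show that an error of at most $\varepsilon$ forces $\kappa\le\kappa_*$.

\emph{Step 1: the weights.} Let $\kappa<\kappa_*$. Let $V_k$ consist of the real entire functions of exponential type at most $2\theta$ that are bounded on $\mathbb R$, with $|p|_k=\varepsilon^2\sup_{\mathbb R}|p|$. We verify \eqref{eq:G1} and \eqref{eq:G2}. Normalize $M(p)=1$, so that $|p(z)|\le\varepsilon^{-2}e^{2\theta|\Im z|}$. With $a=\kappa^2/(16\theta^2)$, define
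\[
 G(z)=2\theta\,\Im\int_0^z\sqrt{1+a/\zeta}\,d\zeta\quad(\Im z\ge0),\qquad G(\bar z)=G(z).
\]
This function is harmonic outside the slits $[0,\infty)$ and $(-\infty,-a]$. It equals $0$ on the first slit and $\pi\theta a=\log\varepsilon^{-2}$ on the second. For fixed $\theta$, the difference $G(z)-2\theta|\Im z|$ is bounded.

Let $\Omega$ be the harmonic measure of $[n,\infty)$ in $\mathbb C\setminus[0,\infty)$. The Phragm\'en--Lindel\"of principle in the doubly slit plane gives
\[
 \log|p(z)|\le G(z)+\Omega(z)\log\varepsilon^{-2}.
\]
Let $\Re z\le n/2$. Mapping to a half-plane by $\sqrt z$ shows that $\Omega(z)\lesssim|\Im\sqrt z|/\sqrt n$. Since $\theta\sqrt n\to\infty$, the last term is $o(1)|\Im\sqrt z|$, and $|\Im\sqrt z|\le\sqrt{d(z)}$. Integrating from the nearest point of $[0,n]$ gives $G(z)\le2\theta\,d(z)+\kappa\sqrt{d(z)}$. Moreover $G(z)\to\kappa|\Im\sqrt z|$ locally uniformly. The half-plane $\Re z\ge n/2$ is handled by reflection, so \eqref{eq:G1} and \eqref{eq:G2} hold.

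Proposition~\ref{prop:weights}(b) and \eqref{eq:plana} now give weights in $[1/C,C]$ such that
\begin{equation}\label{eq:quadband}
 \Big|\sum_v\lambda_vp(v)-\int_0^np\,dx\Big|\le\varepsilon^2\sup_{\mathbb R}|p|,\qquad p\in V_k .
\end{equation}

\emph{Step 2: the operator.} Let $X$ be the real functions in $L^2(\mathbb R)$ with spectrum in $[-\theta,\theta]$. For $u\in X$, let $Uu\in\mathbb R^{n+1}$ be the vector of nodal values, and put $Fu=HUu'-\frac12BUu$. Apply Proposition~\ref{prop:weights}(a) and \eqref{eq:G1} to $u^2$, and then use Cauchy's estimate. This gives $|u'(v)|\lesssim\|Uu\|+\varepsilon\|u\|_X$ at every node, and so
\[
 \|Fu\|\lesssim\sqrt n\,\big(\|Uu\|+\varepsilon\|u\|_X\big).
\]
The self-adjoint operator $R=U^*F+F^*U$ satisfies $(Ru,w)=\sum_v\lambda_v(uw)'(v)-[uw]_0^n$. By \eqref{eq:quadband} with $p=(uw)'$, we have $\|R\|\le\varepsilon^2$ for small $\theta$.

On the closed subspace $\{(Uu,\varepsilon u):u\in X\}$ of $\mathbb R^{n+1}\oplus X$, define
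\[
 \Gamma(Uu,\varepsilon u)=\big(Fu,\,-Ru/(2\varepsilon)\big).
\]
This map satisfies the condition of Lemma~\ref{lem:skew} exactly, and $\|\Gamma\|\lesssim\sqrt n$. Let $S$ be the compression of its skew-adjoint extension to $\mathbb R^{n+1}$. Then $S$ is skew-symmetric, and $\|SUu-Fu\|\lesssim\sqrt n\,\varepsilon\|u\|_X$. Hence $D=H^{-1}(S+\frac12B)$ is an SBP operator with $\|D\|\lesssim\sqrt n$. By Plancherel's theorem, the errors $\rho_v(\xi)=(Du_\xi)_v-i\xi u_\xi(v)$ satisfy $\|\rho_v\|_{L^2(-\theta,\theta)}\lesssim\sqrt n\,\varepsilon$.

For each fixed $m$ we also have $|\rho_v^{(m)}|\lesssim n^{m+1}$. Taylor approximation on subintervals of length $\ell=\varepsilon^{1/m}$ gives
\[
 \max_{|\xi|\le\theta}|\rho_v(\xi)|\lesssim\ell^{-1/2}\sqrt n\,\varepsilon+\ell^mn^{m+1}\lesssim n^{m+1}\varepsilon^{1-1/(2m)} .
\]
Since $m$ and $\kappa<\kappa_*$ are arbitrary, the upper bound follows.

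\emph{Step 3: bounds on the weights of an accurate operator.} Now let $\kappa>0$ be arbitrary. Suppose that along a sequence $\theta\to0$ there are operators with $E\le\varepsilon$ or $E^{\rm sol}\le\varepsilon$, and put $\Lambda=\sum_v\lambda_v$. For a function $u=\int u_\xi\,d\nu(\xi)$, let $\|u\|_*$ be the total variation of $\nu$, and let $\|u\|_g=\max_v(|u(v)|+|u'(v)|)$. If $u$ and $w$ have spectrum in $[-\theta,\theta]$, then
\begin{equation}\label{eq:bilinear}
 \Big|\sum_v\lambda_v(uw)'(v)-[uw]_0^n\Big|\lesssim\varepsilon(1+\Lambda)\big(\|u\|_*\|w\|_g+\|u\|_g\|w\|_*+\varepsilon\|u\|_*\|w\|_*\big).
\end{equation}
If $E\le\varepsilon$, this follows from $w^TQu+u^TQw=[uw]_0^n$. If $E^{\rm sol}\le\varepsilon$, apply that identity to the vectors $Y[u]=\int y_\xi\,d\nu$ and $Y[w]$ instead. By \eqref{eq:sat}, $QY[u]=HY[u']-(Y[u]_0-u(0))e_0$. The vectors $Y[u]$ and $Y[u']$ differ from $u$ and $u'$ by $O(\varepsilon\|u\|_*)$, and \eqref{eq:bilinear} follows again.

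Taking $u=\sin(x/n)$ and $w=1$ gives $\Lambda\lesssim n$. Next let $q(\xi)=\sum_v\lambda_vu_\xi(v)-\int_0^nu_\xi\,dx$. Taking $u=w=u_{\xi/2}$ gives $|\xi q(\xi)|\lesssim n\varepsilon$ for $|\xi|\le2\theta$. Since $|q'|\lesssim n^2$, we get $|q|\lesssim n^2\sqrt\varepsilon$ on this interval. So the weights integrate any $p$ with spectrum in $[-2\theta,2\theta]$ with error $O(n^2\sqrt\varepsilon\,\|p\|_*)$.

We apply this to the nonnegative functions
\[
 p(x)=\Big(\frac{\sin y}y\Big)^4,\qquad y^2=\frac{\theta^2(x-x_0)^2}4+\beta(x-x_0),\qquad0\le\beta\le\min\Big(1,\frac{\kappa^2}{100}\Big).
\]
They have exponential type $2\theta$ and $\|p\|_*\lesssim\theta^{-2}e^{4\beta/\theta}$, so the quadrature error tends to zero. The choice $\beta=0$ shows that every interval of length $1/\theta$ has total weight $O(1/\theta)$. The choice $x_0=0$ and $\beta\ge\theta$ shows that $[0,1/\beta]$ has total weight $O(1/\beta)$. Consequently
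\begin{equation}\label{eq:wbounds}
 \lambda_v\lesssim1/\theta,\qquad\sum_{v\le x}\lambda_v\lesssim1+x\quad(x\ge0).
\end{equation}
Along a subsequence each $\lambda_v$ converges to a limit $\lambda_v^\infty\ge0$, and the limits obey the second bound.

\emph{Step 4: an identity for the limiting weights.} We claim that
\begin{equation}\label{eq:squares}
 \sum_{v\ge0}\lambda_v^\infty(u^2)'(v)+u(0)^2=0\qquad\text{for }u\in\Sc_b,\ b<\kappa/2 .
\end{equation}
To use \eqref{eq:bilinear}, we must approximate $u$ on $[0,\infty)$ by a function with spectrum in $[-\theta,\theta]$.

Put $A=b^2/4$. Radial Fourier inversion in the plane gives $u(x)=\int_0^AJ_0(2\sqrt{xy})\chi(y)\,dy$ with $\chi$ bounded. The Laplace transform of $u$ is therefore
\[
 \hat u(\zeta)=\frac1\zeta\int_0^A\chi(y)e^{-y/\zeta}\,dy .
\]
Integration by parts in the definition of $\hat u$ gives $|\hat u(i\xi)|\lesssim(1+|\xi|)^{-1}$. The function $-e^{A/\zeta}\hat u(\zeta)$ is the Laplace transform, evaluated at $-\zeta$, of the $L^2$ function obtained from $u$ by replacing $\chi(y)$ with $\chi(A-y)$. It thus belongs to the Hardy space $H^2$ of the left half-plane.

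We multiply it by a quenching function of Carleman's type \cite{partington},
\[
 W(\zeta)=\exp\Big(-\frac A{2\theta}\int_{-\theta}^\theta\frac{d\xi'}{\zeta-i\xi'}\Big).
\]
In the left half-plane, $W$ is analytic and $|W|\le K\equiv\exp(\pi b^2/(8\theta))$. So $We^{A/\zeta}\hat u$ is the transform of a function supported in $x\le0$. It follows that the inverse Fourier transform of $\hat u\,(1-We^{A/\zeta})$, $\zeta=i\xi$, equals $u$ for $x>0$.

Write this inverse transform as $\uin+\uout$, where the two parts come from $|\xi|\le\theta$ and $|\xi|>\theta$. Then $\|\uin\|_*\lesssim K$. For $|\xi|>\theta$ we have $|W(i\xi)|=1$ and
\[
 \big|1-W(i\xi)e^{A/(i\xi)}\big|\lesssim\min\big(1,\theta^2/|\xi|^3\big).
\]
Integrating this bound gives
\[
 \sup|\uout|+\sup|\uout'|\lesssim\theta^{2/3},\qquad\|\uout\|_{H^1}\lesssim\theta^{1/3},\qquad\|\uout'\|_{H^1}\lesssim\theta .
\]
The $H^1$ norm controls the $\ell^2$ norm of the nodal values. By \eqref{eq:wbounds} and the rapid decay of $u$,
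\[
 \sum_v\lambda_v|(u\,\uout)'(v)|\lesssim\theta^{2/3},\qquad\sum_v\lambda_v|(\uout^2)'(v)|\lesssim\theta^{-1}\theta^{1/3}\theta=\theta^{1/3}.
\]
Now apply \eqref{eq:bilinear} with both functions equal to $\uin$. On $[0,n]$ we have $\uin=u-\uout$, so $\|\uin\|_g\lesssim1$. The right side tends to zero, since $n\varepsilon K\to0$ for $b<\kappa/2$. By the last two estimates, $\uin$ may be replaced by $u$ on the left side. Passing to the limit with the help of \eqref{eq:wbounds} gives \eqref{eq:squares}.

\emph{Step 5: admissibility.} Let $p\in\Sc_\kappa$ and $P(x)=-\int_x^\infty p$. Then $P\in\Sc_\kappa$, so for some $\kappa_1<\kappa$ and some smooth function $g$,
\[
 P(x)=\int_0^{\kappa_1}g(\omega)\cos(\omega\sqrt x)\,d\omega,\qquad
 \varphi_\delta^2P=\int_0^{\kappa_1}g(\omega)\Big[2\Big(\varphi_\delta\cos\frac{\omega\sqrt x}2\Big)^2-\varphi_\delta^2\Big]\,d\omega .
\]
Choose the cutoff with $\eta<(\kappa-\kappa_1)/2$. Then \eqref{eq:squares} applies to both squares, and
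\[
 \sum_v\lambda_v^\infty(\varphi_\delta^2P)'(v)+P(0)=0 .
\]
Letting $\delta\to0$ gives \eqref{eq:adm}. Hence $\kappa\le\kappa_*$, and the proof is complete.\qed
\end{pf}

\section{Examples}\label{sec:ex}

Any system of weights satisfying \eqref{eq:adm} bounds $\kappa_*$ from below. Any function that is nonnegative at the nodes and has negative integral bounds it from above. We give one example of each. Both are suggested by the linear programming bounds for circle packing \cite{ce,cohn}.

\subsection{Weights from the Hexagonal Lattice}

The hexagonal lattice with minimal distance one has covolume $\sqrt3/2$, and its squared lengths are the integers $j^2+jl+l^2$. The shortest nonzero vectors of its reciprocal lattice have length $4\pi/\sqrt3$. If $p\in\Sc_{4\pi/\sqrt3}$, then Poisson summation for $p(|y|^2)$ leaves only the zero frequency:
\[
 \frac{\sqrt3}2\sum_{j,l\in\mathbb Z}p(j^2+jl+l^2)=\int_{\mathbb R^2}p(|y|^2)\,dy=\pi\int_0^\infty p\,dx .
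\]
Thus \eqref{eq:adm} holds with
\[
 \lambda_v=\frac{\sqrt3}{2\pi}\,\#\{(j,l)\in\mathbb Z^2:j^2+jl+l^2=v\},
\]
and $\kappa_*^2\ge16\pi^2/3$.

\subsection{An Obstruction from Bessel Functions}

Let $j_1=3.831705\ldots$ and $j_2=7.015586\ldots$ be the first two positive zeros of $J_1$. Put $a^2=57/4$ and $x_k=j_k^2/a^2$, so that $x_1=1.03031\ldots$ and $x_2=3.45392\ldots$. The function
\[
 p(x)=J_1(a\sqrt x)^2\,\frac{(x-1)(x-3)(x-4)}{(x-x_1)^2(x-x_2)^2}
\]
is entire and satisfies \eqref{eq:growth} with $\kappa=2a$. It is $O(x^{-3/2})$ as $x\to+\infty$, and it is nonnegative at $0,1,2,\ldots$.

To integrate it, we use Hankel's formula \cite[\S13.53]{watson},
\[
 \int_0^\infty\frac{tJ_1(t)^2}{t^2-z^2}\,dt=\frac{\pi i}2J_1(z)H_1^{(1)}(z),\qquad\Im z>0 .
\]
Let $z\to j_k$ vertically in this identity and in its derivative. The Wronskian relation $J_1'(j_k)Y_1(j_k)=-2/(\pi j_k)$ gives
\[
 \int_0^\infty\frac{J_1(a\sqrt x)^2}{x-x_k}\,dx=0,\qquad\int_0^\infty\frac{J_1(a\sqrt x)^2}{(x-x_k)^2}\,dx=\frac1{x_k}.
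\]
By partial fractions,
\[
 (x_2-x_1)^2\int_0^\infty p\,dx=\sum_{k=1}^2\frac{(x_k-1)(x_k-3)(x_k-4)}{x_k}=0.172\ldots-0.176\ldots<0 .
\]
If some $\kappa>2a$ were admissible, then \eqref{eq:adm} would give $\int_0^\infty p\varphi_\delta^2\,dx\ge0$ for every $\delta$, which fails as $\delta\to0$. Hence $\kappa_*^2\le57$. Together, the two examples prove that
\[
 0.280<\frac{16}{57}\le c_*\le\frac3{\pi^2}<0.304 .
\]

\section{Discussion and Conclusions}\label{sec:disc}

On a uniform grid, the cost of a positive diagonal norm is set by one extremal problem at the end of the grid. This has several consequences for the design of SBP operators.
\begin{itemize}
\item The closure of the stencil of order $2s$, with boundary order $s$, needs $(c_*+o(1))s^2$ rows. A width proportional to $s$, as in the classical operators, cannot be maintained.
\item Large operator norms are not an unavoidable feature of high order. With $cs^2$ rows, for any fixed $c>c_*$, both the condition number of $H$ and $h\|D\|_2$ can be bounded independently of $s$.
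\item Within the range of Theorem~\ref{thm:res}, no choice of stencil, function space or optimization criterion gives an error below $\exp(-(1+o(1))N/(4c_*))$. The coefficient $1/(4c_*)$ lies between $0.822$ and $0.891$. To do better, one must leave the class of operators considered here, for instance by moving nodes near the boundary as in \cite{mac,mnw}.
\end{itemize}

Some questions remain open. We have characterized $c_*$ and enclosed it, but we do not have a closed form. The proofs use compactness, so they give no rate for the $o(1)$ terms and do not replace the algorithm of \cite{ak} for a particular low order. The operators that attain the bound in Theorem~\ref{thm:res} are not shown to have a repeating interior stencil. Finally, it would be useful to know how the critical type grows when a given number of boundary nodes may be placed freely.

\end{document}
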